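# Exact Limit of Ballistic Magnetoresistance at Given Resistance in Ferromagnetic Nanocontacts

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines the largest ballistic magnetoresistance that an elastic contact of given resistance can show when one ferromagnetic electrode is reversed. The limit allows for any disorder, mode mixing or pinned magnetism in the contact. It is an explicit sum over the channels of the electrode, and it is sharp at zero temperature. For electrodes with $N_\uparrow>N_\downarrow$ modes, a magnetically dead contact can give arbitrarily large magnetoresistance exactly up to the conductance $\min\{2(N_\uparrow-N_\downarrow),N_\uparrow\}\,e^2/h$. This is as much as twice the conductance of an ideal mode filter. At finite temperature a sum rule removes the excess. The work is theoretical and reports no measurement.

---

The Ni atomic contacts of García, Muñoz and Zhao showed a ballistic magnetoresistance (BMR) of about 300% [1]. Electrodeposited contacts of a few ohms, grown between a tip I and a wire II in a T arrangement, later gave 700% [2] and 3150% [3]. Wang, Cheng and García reached 4000% in a contact that switched between 15 and 634 Ω [4]. They attributed the effect to a dead magnetic layer [4,5] and used the relation [6,7]

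$$\mathrm{BMR}=D\,\frac{2P^2}{1-P^2},\qquad D\simeq1,\tag{1}$$

to argue that BMR has no ceiling if the layer drives the polarization $P$ to unity. Equation (1) leaves $P$ free, and it does not contain the resistance.

A value of 100,000% was reported soon afterwards [8], but such arrangements were shown to be subject to mechanical artifacts [9]. First-principles calculations gave about 450% for an oxygen-bridged Ni contact and suggested that values above 1000% are not purely electronic [10]. On the other hand, a spacer that selects transverse momentum [11] or orbital symmetry [12] can give practically unlimited BMR. The value calculated for Ni/graphite/Ni approaches $10^{12}$%, at the price of a small conductance [11]. Each of these calculations concerns a particular contact. They leave open how large BMR can be at a prescribed resistance.

In this communication we solve that problem over all elastic contacts. For one channel, the invariant that we use is familiar from microwave switches [13] and from the hyperbolic geometry of matching circuits [14]. To our knowledge, the optimum for many channels, and the conductance gained over a mode filter, are new.

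We consider noninteracting electrons in linear response and measure conductance in units of $e^2/h$. Electrode I, the one that is reversed, couples to the rest through $M$ orthonormal interface orbitals, spin included. It induces on them the self-energy $-iy$ in the parallel (P) state and $-iy'$ in the antiparallel (AP) state. Everything else, including electrode II, is collected in a matrix $Y$ such that the interface Green function is $-iK$, with $K=(y+Y)^{-1}$.

We write $\mathrm{Re}\,Y=(Y+Y^\dagger)/2$. We assume only that $\mathrm{Re}\,Y\ge0$ and that $Y$ is the same in both states. Any surface layer that reverses with the tip belongs to $y$. The transmission is [15]

$$T=4\,\mathrm{Tr}(\mathrm{Re}\,y\;K\,\mathrm{Re}\,Y\,K^\dagger)=4\,\mathrm{Tr}(\mathrm{Re}\,Y\,K\,\mathrm{Re}\,y\;K^\dagger),\tag{2}$$

and $K'$, $T'$ are defined likewise with $y'$. We take $y+Y$ and $y'+Y$ to be invertible, as they are at almost every energy. At zero temperature $G_P=T$ and $G_{AP}=T'$, and $\mathrm{BMR}=G_P/G_{AP}-1$.

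We take $y$ and $y'$ diagonal, with one channel per transverse mode and spin. Channel $j$ is open in P if $\mathrm{Re}\,y_j>0$ and closed if $\mathrm{Re}\,y_j=0$, and similarly in AP. Its polarization is

$$P_j=\tanh a_j=\left|\frac{y'_j-y_j}{y'_j+\bar y_j}\right|.\tag{3}$$

Thus $a_j=\infty$ if the channel is closed in either state, except that we put $a_j=0$ whenever $y_j=y'_j$. Order the channels so that $a_1\ge a_2\ge\dots$, with ties resolved in favor of those open in P. Let $k$ be the number open in P.

**Our main result is that, for every $\lambda>0$ and every contact,**

$$T-\lambda T'\le\sum_{j\le k}\varphi_\lambda(a_j),\qquad \varphi_\lambda(a)=\sup_{x\ge0}\left[\operatorname{sech}^2x-\lambda\operatorname{sech}^2(x+a)\right],\tag{4}$$

**and that the right side is the exact supremum over contacts.** For contacts that conserve spin, (4) applies to each spin with its own list and its own $k$, and the sum of the two bounds is again exact. The function $\varphi_\lambda$ is continuous and nondecreasing on $[0,\infty]$, with $\max(0,1-\lambda)\le\varphi_\lambda\le\varphi_\lambda(\infty)=1$. It vanishes when $e^{2a}\le\lambda$.

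We prove the inequality in five steps.

*(i) Reduction to subspaces.* Replace $y,y'$ by $y+\epsilon,y'+\epsilon$, so that all channels are open. On pairs $w=(\psi,\chi)\in\mathbb C^{2M}$ define the Hermitian forms

$$J=\mathrm{Re}\,\psi^\dagger\chi,\qquad A=\tfrac14(\chi+y\psi)^\dagger(\mathrm{Re}\,y)^{-1}(\chi+y\psi),$$

and define $A'$ likewise with $y'$. The same letters denote their matrices. One has

$$A-J=\tfrac14(\chi-y^\dagger\psi)^\dagger(\mathrm{Re}\,y)^{-1}(\chi-y^\dagger\psi).$$

Thus $A$ is the incident flux, $A-J$ the reflected flux and $J$ the net flux. In incident and reflected amplitudes, $J=\mathrm{diag}(1,-1)$ and $A=\mathrm{diag}(1,0)$. Hence $\Pi=J^{-1}A$ is a $J$-self-adjoint projector with range $\chi=y^\dagger\psi$, and $\Pi'=J^{-1}A'$ is another. The eigenvalues of $\Pi\Pi'$ on the range of $\Pi$ are the values of $A'/J$ in the separate channels there:

$$\frac{|y'_j+\bar y_j|^2}{4\,\mathrm{Re}\,y_j\,\mathrm{Re}\,y'_j}=\cosh^2a_j.\tag{5}$$

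On any subspace $W$ where $J\ge0$, the restrictions $A_W$ and $A'_W$ are positive definite. Put $T(W)=\mathrm{Tr}(A_W^{-1}J_W)$, and define $T'(W)$ likewise. Each is a sum of nonnegative values of $J$ over an orthonormal basis, so it cannot increase when $W$ is made smaller. For the subspace $\chi=Y\psi$ they reproduce (2).

Keep within this subspace only the $k$ leading eigenvectors of $A_W^{-1}J_W$. This does not raise $T'$. It changes $T$ by an amount that vanishes as $\epsilon\to0$, because the limiting transmission matrix has rank at most $k$. The $a_j$ also tend to their values (3). It therefore suffices to bound

$$F(W)=T(W)-\lambda T'(W)$$

over subspaces of dimension at most $k$ on which $J\ge0$. These form a compact set on which $F$ is continuous. Choose a maximizer $W$ of the least possible dimension $m$. If $m=0$ there is nothing to prove.

*(ii) The form $J$ is positive definite on $W$.* Suppose that $J(w)=0$ for some nonzero $w\in W$. The $A$-orthogonal complement of $w$ in $W$ has the same $T$ and no larger $T'$, which contradicts the choice of $W$. Consequently all nearby subspaces are admissible, and $F$ is stationary at $W$.

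*(iii) Stationarity.* Let the columns of $X$ be a $J$-orthonormal basis of $W$, and put $\tau=(X^\dagger AX)^{-1}$ and $\tau'=(X^\dagger A'X)^{-1}$. Then $0<\tau,\tau'\le1$ and $F=\mathrm{Tr}\,\tau-\lambda\mathrm{Tr}\,\tau'$. The part of $\Pi X$ that is $J$-orthogonal to $W$ is

$$V=\Pi X-X\tau^{-1},\qquad V^\dagger JV=\tau^{-1}-\tau^{-2},$$

and $V'$ is defined in the same way. A variation $\delta X$ that is $J$-orthogonal to $W$ gives

$$\delta F=-2\,\mathrm{Re}\,\mathrm{Tr}\,\delta X^\dagger J\,(V\tau^2-\lambda V'\tau'^2).$$

Since $J$ is nondegenerate on the complement of $W$, the bracket vanishes. Taking $J$-Gram matrices of its two terms, we obtain

$$V\tau^2=\lambda V'\tau'^2,\qquad f(\tau)=\lambda^2f(\tau'),\qquad f(s)=s^2(1-s).\tag{6}$$

*(iv) The matrices $\tau$ and $\tau'$ commute.* The function $f$ rises on $[0,2/3]$ and falls on $[2/3,1]$. By (6), every eigenspace $\mathcal E$ of $f(\tau)$ is invariant under both $\tau$ and $\tau'$. Remove a direction $c\in\mathcal E$, that is, replace $W$ by $Xc^\perp$. By the Schur complement formula, $T$ falls by $c^\dagger\tau^2c/c^\dagger\tau c$, which is a weighted mean of the eigenvalues of $\tau$ in $\mathcal E$. The same holds for $T'$ and $\tau'$.

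Let $\lambda\ge1$, and suppose that $\tau'c=s'c$ with $s'\ge2/3$. Every eigenvalue $s$ of $\tau$ in the same $\mathcal E$ has $f(s)\ge f(s')$, and so $s\le s'$. Removing $c$ does not lower $F$, a contradiction. Hence the spectrum of $\tau'$ lies below $2/3$.

Let $\lambda<1$, and suppose that $\tau c=sc$ with $s\le2/3$. Every eigenvalue $s'$ of $\tau'$ in $\mathcal E$ has $f(s')>f(s)$, so that $s<s'<1$ and $\lambda s'=s\sqrt{(1-s)/(1-s')}>s$. Removing $c$ raises $F$, again a contradiction. Hence the spectrum of $\tau$ lies above $2/3$.

In either case $f$ is one-to-one on the spectrum of one of the two matrices. By (6), that matrix is a function of the other.

*(v) Separation into channels.* Choose a $J$-orthonormal basis $w_i$ of $W$ that diagonalizes both, with $\tau_i=\operatorname{sech}^2x_i$, $\tau'_i=\operatorname{sech}^2x'_i$ and $x_i,x'_i\ge0$. By (6), $x_i$ and $x'_i$ vanish together. If they vanish, $e_i=w_i$ is fixed by both $\Pi$ and $\Pi'$.

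Otherwise the $i$th columns of $V$ and $V'$ are positive multiples of one vector $v_i$ with $J(v_i)=-1$. Then $\Pi w_i=e_i\cosh x_i$ and $\Pi'w_i=e'_i\cosh x'_i$, where

$$e_i=w_i\cosh x_i+v_i\sinh x_i,\qquad e'_i=w_i\cosh x'_i+v_i\sinh x'_i.$$

The plane of $w_i,v_i$ is invariant under $\Pi$ and $\Pi'$, which act in it as the $J$-orthogonal projectors on $e_i$ and $e'_i$. In both cases, therefore,

$$\Pi\Pi'e_i=\cosh^2(x'_i-x_i)\,e_i.$$

The $e_i$ are independent, since their components in $W$ are. By (5), the numbers $|x'_i-x_i|$ are $m$ members of the list $a_j$, counted with multiplicity.

The term $\tau_i-\lambda\tau'_i$ is at most $\varphi_\lambda(x'_i-x_i)$ if $x'_i\ge x_i$, and at most $\max(0,1-\lambda)$ otherwise. Summing, and using that $\varphi_\lambda$ is nonnegative and nondecreasing, we obtain (4).

We now construct contacts that approach the bound. Consider an extra site of energy $\varepsilon$, measured from the Fermi level, attached to branches of admittance $y_1,y_2,\dots$ and joined to the next site by a hopping $b$. It presents the admittance $b^2/(i\varepsilon+y_1+y_2+\dots)$. Chains of such sites generate all orientation-preserving isometries of the hyperbolic half-plane $\mathrm{Re}\,y>0$, in which $y_j$ and $y'_j$ lie a distance $2a_j$ apart. Any two pairs at the same finite distance can thus be transformed into each other. So can any two pairs made of an open and a closed value.

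The first $k$ channels are of three kinds.

- If $a_j$ is finite, transform $(y_j,y'_j)$ into $(1,e^{2a_j})$ and attach the load $e^{-2x}$. This gives $T=\operatorname{sech}^2x$ and $T'=\operatorname{sech}^2(x+a_j)$.
- If the channel is open only in P, attach a matched load. This gives $T=1$ and $T'=0$.
- If the channel is closed in P, transform it into $(0,z)$ with $|z|$ large. Each such channel among the first $k$ leaves one open channel outside them. Transform that spare channel so that $y=1$, join the two at one site, and attach the load 1. This gives $T=1$, and $T'\to0$ as $|z|\to\infty$.

The remaining channels are left disconnected. These contacts approach the right side of (4), which completes the proof. In the third construction the closed channel carries no current in the P state. It acts as a switch for the spare one.

The optimum can be written explicitly. With $u=\tanh x$, the derivative of the bracket in (4) has the sign of

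$$\lambda(1-P^2)-\frac{u(1+Pu)^3}{u+P}.$$

For $0<P<1$ the fraction increases from $0$ to $(1+P)^2$ on $0\le u\le1$, so the maximum is unique. The least $G_{AP}$ compatible with a given $G_P$, and hence the largest BMR, is therefore given by

$$G_P=\sum_{j\le k}(1-u_j^2),\qquad G_{AP}=\sum_{j\le k}\frac{(1-u_j^2)(1-P_j^2)}{(1+P_ju_j)^2},\tag{7}$$

$$u_j(1+P_ju_j)^3=\lambda(1-P_j^2)(u_j+P_j).\tag{8}$$

Here $u_j=1$ once $\lambda\ge e^{2a_j}$, and $u_j=0$ if $P_j=1$. For $P_j=0$, $u_j$ passes from 0 to 1 at $\lambda=1$. As $\lambda$ runs from $0$ to $\infty$, $G_P$ covers all values from $k$ down to $G_\infty$, the number of infinite $a_j$ among the first $k$.

Unlimited BMR is possible if and only if $G_P\le G_\infty$. Below that value one detunes the loads of the last two constructions. Above it, (4) gives $G_P/G_{AP}\le\lambda_*G_P/(G_P-G_\infty)$, where $\lambda_*$ is the largest finite $e^{2a_j}$.

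Consider next an electrode with $N_\downarrow$ modes open for both spins and $n=N_\uparrow-N_\downarrow$ modes open only for spin up. We assume that modes evanescent for both spins do not couple to the contact; if they do, they must be added to the list. Each spin then has $n$ infinite entries, while $k=N_\uparrow$ for one spin and $k=N_\downarrow$ for the other. For spin-conserving contacts,

$$G_\infty=n+\min(n,N_\downarrow)=\min\{2(N_\uparrow-N_\downarrow),\,N_\uparrow\}.\tag{9}$$

If spin mixing is allowed, the threshold is $\min\{2n,N_\uparrow+N_\downarrow\}$. A contact that conserves both spin and mode index, like the momentum filter of Ref. 11, obeys (4) channel by channel and has the threshold $n$. Mode mixing therefore raises the threshold whenever $n$ and $N_\downarrow$ are nonzero. It doubles it when $N_\downarrow\ge N_\uparrow/2$.

A magnetically dead contact between identical electrodes already approaches (9). List admittances now in the order (spin up, spin down). Spin-independent chains transform a one-spin mode into $(L,0)$, with $L$ arbitrarily large, and a two-spin mode into $(1,e^{2a})$. Joining the two at one site and rescaling gives a merged mode $(1,r)$, with $r=e^{2a}/(1+L)$ as small as desired. Connecting a merged mode of I directly to its counterpart in II gives

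$$G_P=2,\qquad G_{AP}=\frac{8r}{(1+r)^2},\qquad \mathrm{BMR}=\frac{(1-r)^2}{4r}.\tag{10}$$

We form $\min(n,N_\downarrow)$ such links and match the remaining one-spin modes to their partners. The total $G_P$ equals (9). The BMR exceeds 4900% for $r=1/200$ and 120,000% for $r=2\times10^{-4}$.

If the dead layer touches enough modes of the wire II, it approaches the whole spin-conserving curve (7). The optimal contacts above are real networks, so their matrices $Y^\uparrow$ and $Y^\downarrow$ are symmetric. They can be made finite by a small shift of the site energies. Diagonalizing their real and imaginary parts separately writes each as a sum of terms $\eta\,vv^{\mathsf T}$, with $v$ real and $\mathrm{Re}\,\eta\ge0$. By continuity we may take $\mathrm{Re}\,\eta>0$.

Each term is realized by a branch coupled to the interface with amplitudes $v$, presenting $\eta$ to one spin and zero to the other. A one-spin mode of II can be transformed into $(\eta,0)$. A merged mode can be transformed into $(\eta',\eta)$, with $\eta'\to0$ as $r\to0$. Four one-spin and two two-spin modes of II per mode of I are sufficient.

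As an illustration, take free-electron bands with Fermi wave numbers in the ratio 1:2, so that $P=1/3$ and $N_\downarrow=N_\uparrow/4$. Equation (1) gives 25%. Equation (9) allows unlimited BMR at 80% of the Sharvin conductance $N_\uparrow+N_\downarrow$, against 60% for a mode filter. If the relation $R=1000/d^2$ of Ref. 4 ($R$ in Ω, $d$ in nm) is taken as the Sharvin resistance, unlimited BMR at 15 Ω requires $d\ge9.1$ nm. This is a model estimate and not a band calculation for Ni.

We turn finally to a finite thermal energy $\Theta$. The conductances are averages $\langle\cdot\rangle$ of $T$ and $T'$ with minus the derivative of the Fermi function, a weight that never exceeds $1/4\Theta$. Inequality (4) survives this average. The resistances of Ref. 4 correspond to $G_P=1721$ and $G_{AP}=40.7$. With $\lambda=10$, an elastic explanation with an unchanged contact requires, on thermal average, more than 1300 channels with $P_j>9/11$.

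Temperature also limits the switch construction, through a sum rule in the spirit of the Bode–Fano limit [16]. Fix constants $\Lambda$ and $\beta$, and divide the channels at each energy into three groups:

- Group 1 is open in both states, with $e^{2a_j}\le\Lambda$.
- Group 2 is open only in AP, with $|y'_j-y_j|^2/\mathrm{Re}\,y'_j\le\beta$.
- Group 0 contains the other $n_0$ channels.

Then every contact obeys

$$G_P\le\langle n_0\rangle+\Lambda\,G_{AP}+\sqrt{\pi M\beta\,G_{AP}/\Theta}.\tag{11}$$

To prove this, introduce the transmission and reflection matrices

$$t=2(\mathrm{Re}\,y)^{1/2}K(\mathrm{Re}\,Y)^{1/2},\qquad \rho=1-2(\mathrm{Re}\,y)^{1/2}K(\mathrm{Re}\,y)^{1/2},$$

which are contractions, and define $t'$ likewise. The identity $K=[1+K(y'-y)]K'$ gives

$$t=t_0+\alpha_1t'_1+\alpha_2t'_2.$$

Here $t_0$ has rank at most $n_0$, and $t'_g$ consists of the rows of $t'$ in group $g$. The matrix $\alpha_g$ consists of the corresponding columns of $(\mathrm{Re}\,y)^{1/2}[1+K(y'-y)]$, each divided by $(\mathrm{Re}\,y'_j)^{1/2}$.

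For group 1 this gives $\alpha_1=C-\rho S$, where $C$ and $S$ are diagonal with entries of moduli $\cosh a_j$ and $\sinh a_j$. Hence the operator norm of $\alpha_1$ is at most $\sqrt\Lambda$. For group 2 we have $\mathrm{Re}\,y_j=0$, and $K^\dagger\mathrm{Re}\,y\,K\le\mathrm{Re}\,K$ gives the Hilbert–Schmidt bound $\|\alpha_2\|_2^2\le\beta\,\mathrm{Tr}\,\mathrm{Re}\,K$.

Let $Q$ project on the kernel of $t_0$, and put $U=\|tQ\|_2^2$. Since $t$ is a contraction, $T\le n_0+U$, and

$$U=\mathrm{Tr}\,(tQ)^\dagger(\alpha_1t'_1+\alpha_2t'_2)Q\le\sqrt{U\Lambda T'}+\|\alpha_2\|_2\sqrt{T'}.$$

It follows that $U\le\Lambda T'+2\|\alpha_2\|_2\sqrt{T'}$. Now $\mathrm{Re}\,K_{jj}/\pi$ is the local density of states of one orbital, whose integral over energy is at most 1. Therefore $\langle\|\alpha_2\|_2^2\rangle\le\pi M\beta/4\Theta$, and the Cauchy–Schwarz inequality gives (11).

Let $G_{AP}\to0$ in (11), and then let $\Lambda,\beta\to\infty$. At any positive temperature, BMR can diverge only if the limiting $G_P$ is at most the mean number of coupled channels that are closed in AP. For the electrode of Eq. (9) this number is $n$, up to thermal smearing of the band edges, which is the conductance of the ideal mode filter.

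In conclusion, Eqs. (7) and (8) replace the estimate (1) by the exact limit of BMR at every resistance. Within the model, a dead layer between partially polarized electrodes can exceed both 4000% and 100,000% at a few ohms. At zero temperature it can do so at up to twice the conductance of a mode filter.

These results do not set an experimental record, and they do not establish an electronic origin for the data of Ref. 4 or explain the relaxation seen there. The bounds exclude inelastic scattering and mechanical changes of the contact. Their sharpness is proved at zero temperature, for finely tuned networks of sites, and we do not identify a material that realizes them.
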